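\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prof}{\mathbb{P}\mathsf{rof}}
\newcommand{\Elt}{\mathbb{E}\mathsf{lt}}
\newcommand{\Act}{\mathbb{A}\mathsf{ct}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\assoc}{\mathfrak{a}}
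\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\newcommand{\proto}{\mathrel{\ooalign{\hfil$\mapstochar$\hfil\cr$\to$\cr}}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Twisted copresheaves as modules:\\
  a short proof of the elements correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Lambert, Myers, and Patterson have shown that twisted copresheaves on a double
  category correspond to cloven loosely discrete opfibrations over it. In this
  paper, we give a short, self-contained proof of their theorem. First, we
  observe that once the values of a twisted copresheaf are collected into a
  single category, in the manner of B\'enabou, its remaining axioms are exactly
  those of a module over the base. This supplies both the inverse to the
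  elements construction and one of the two round trips. The rest of the proof
  rests on one computation: the module axioms hold if and only if the
  associators and unitors of the base lift to elements. Finally, we read the
  same computation backwards to show that the coherence required of a cleavage
  is automatic.
\end{abstract}

\tableofcontents

\section{Introduction}

A copresheaf on a category has three familiar presentations: as a set-valued
functor, as a set over the objects on which the morphisms act, and as a discrete
opfibration \cite[\S V.7]{maclane1992}. The elements construction passes from
the first to the third by way of the second. One takes the disjoint union of the
values of the functor, and then forms the category of the resulting action.

A double category can act by either of its two kinds of morphism. For tight
morphisms, the functorial notion is due to Par\'e \cite{pare2011}, and its
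fibrational counterpart is studied in \cite{lambert2021,frohlich2024}. For loose
morphisms, Lambert, Myers, and Patterson \cite{lmp2026} recently introduced
\emph{twisted copresheaves} on the one side and \emph{cloven loosely discrete
  opfibrations} on the other. Their main theorem is a correspondence between the
two, at the level of objects. A twisted copresheaf $T$ on $\B$ has an
opfibration of elements $P_T\colon\Elt(T)\to\B$, and an opfibration
$P\colon\E\to\B$ has a twisted copresheaf of fibers $\Tw(P)$. There is an
isomorphism $T\cong\Tw(P_T)$, and there is a double functor
$\E\to\Elt(\Tw(P))$ over $\B$ that is an equivalence on both underlying
categories.

The proof in \cite{lmp2026}, which is the only one we know of, treats these four
assertions separately. It constructs $\Elt(T)$ directly from $T$. It derives a
lifting property for cells from the adjunction in a cleavage, and uses it to
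build $\Tw(P)$ and to check the axioms of a twisted functor. It then constructs
each of the two comparisons and checks its axioms in turn. Actions, in the form
of pseudo-algebras for a pull-push monad, are related to twisted copresheaves
only at the end, as a consequence of the theorem
\cite[Corollary 6.19]{lmp2026}.

We proceed in the opposite order, because that last consequence has a direct
proof. Of the eight axioms for a twisted copresheaf, two say that its values
form a category $\A$ over $\B_0$. Two more say that its values on proarrows and
cells form \emph{one} functor $\A\times_{\B_0}\B_1\to\A$. The last four are the
naturality and coherence of the isomorphisms that make this functor an action.
So a twisted copresheaf is a module over $\B$ in different notation
(Section~\ref{sec:modules}). As a cleavage includes a module, this gives
$\Tw(P)$ without any lifting or pasting of cells in $\E$. The isomorphism
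$T\cong\Tw(P_T)$ becomes a relabeling, with no axioms left to check. It remains
to form the double category of a module and compare it with $\E$
(Section~\ref{sec:opfibrations}). Its cells are triples composed componentwise,
so all equations between cells are inherited, and the only question is whether
certain triples are cells. For the associators and unitors this is answered by
Lemma~\ref{lem:lifting}. The theorem is assembled in
Section~\ref{sec:correspondence}. We take the definitions from \cite{lmp2026}
but use none of its results, and we include the verifications that it leaves to
the reader.

Several ingredients are known. The identification of categories over a base with
normal lax functors into profunctors is B\'enabou's \cite[\S7]{benabou2000};
compare the displayed categories of \cite{ahrens2019}. The double category of a
module is the corner construction of \cite[Construction 6.16]{lmp2026}. Earlier
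relatives are Bakovi\'c's action bicategory \cite[\S6]{bakovic2009} and Capucci
and Myers' double category of contextful arrows \cite{capucci2024}. Our
comparison double functor is the one in \cite[\S6.2]{lmp2026}, and the cleavage
axioms play the same role for it as they do there. Two-sided modules are
compared with double barrels in \cite{brown2025}. Our contribution is the direct
translation between twisted copresheaves and modules and the reduction of the
theorem to it. We also add two complements that the proof does not need: the
coherence in a cleavage is automatic, and the comparison double functor cannot
in general be reversed.

\subsection{Conventions}

By a double category or double functor we mean a pseudo one \cite{grandis2019}.
Throughout, $\B$ is a fixed double category. It has a category $\B_0$ of objects
and arrows, a category $\B_1$ of proarrows and cells, and functors
$\src,\tgt\colon\B_1\to\B_0$. We write $\circ$ for composition in any category,
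and $m\odot n$ for the loose composite of $m\colon x\proto y$ and
$n\colon y\proto z$. A cell is \define{globular} if its source and target arrows
are identities. The associators and unitors are the globular isomorphisms
\[
  \assoc_{m,n,p}\colon(m\odot n)\odot p\to m\odot(n\odot p),\qquad
  \lambda_m\colon\id_x\odot m\to m,\qquad
  \rho_m\colon m\odot\id_y\to m,
\]
and the comparison cells of a double functor $P$ are
$P_{r,s}\colon Pr\odot Ps\to P(r\odot s)$ and $P_a\colon\id_{Pa}\to P(\id_a)$.

Given a functor $\pi\colon\A\to\B_0$, an arrow of $\A$ is \define{vertical} if
$\pi$ sends it to an identity, and $\A\times_{\B_0}\B_1$ is the strict pullback
of $\pi$ and $\src$. An \define{equivalence} of categories is a fully faithful,
essentially surjective functor. All categories are small relative to a universe
whose category of sets is $\Set$.

\section{Twisted copresheaves and modules}
\label{sec:modules}

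In this section we write out the two notions in terms of elements and find that
they have the same data and axioms.

\subsection{Definitions}

We split a twisted copresheaf into the part that mentions only $\B_0$ and the
remainder.

\begin{definition}[Twisted copresheaf] \label{def:twisted}
  A \define{twisted copresheaf} $T$ on $\B$ has a \define{tight part},
  consisting of
  \begin{itemize}[noitemsep]
    \item a category $Tx$ for each object $x$;
    \item a profunctor $Tf\colon(Tx)^{\mathrm{op}}\times Ty\to\Set$ for each
      arrow $f\colon x\to y$, the action of morphisms $w$ of $Tx$ and $w'$ of
      $Ty$ on an element $u$ being written $w'\circ u\circ w$;
    \item maps $Tg(b,c)\times Tf(a,b)\to T(g\circ f)(a,c)$, written
      $(v,u)\mapsto v*u$, natural in $a,c$ and dinatural in $b$;
    \item natural bijections $Tx(a,b)\to T(1_x)(a,b)$, written $w\mapsto[w]$;
  \end{itemize}
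  such that
  \begin{enumerate}[label=(T\arabic*),noitemsep,leftmargin=4em]
    \item the operation $*$ is associative;
    \item $u*[w]=u\circ w$ and $[w']*u=w'\circ u$.
  \end{enumerate}
  It also has a \define{loose part}, consisting of
  \begin{itemize}[noitemsep]
    \item a functor $Tm\colon Tx\to Ty$ for each proarrow $m\colon x\proto y$;
    \item natural maps $T\alpha\colon Tf(a,b)\to Tg(Tm(a),Tn(b))$ for each cell
      $\alpha\colon m\to n$ with $\src\alpha=f$ and $\tgt\alpha=g$;
    \item natural isomorphisms $T^{m,n}\colon Tn\circ Tm\Rightarrow T(m\odot n)$
      and $T^x\colon 1_{Tx}\Rightarrow T(\id_x)$;
  \end{itemize}
  such that, whenever the expressions are defined,
  \begin{enumerate}[label=(T\arabic*),start=3,itemsep=2pt,leftmargin=4em]
    \item $T\beta(v)*T\alpha(u)=T(\beta\circ\alpha)(v*u)$;
    \item $T(1_m)[w]=[Tm(w)]$;
    \item $T^{m',n'}_b\circ T\beta(T\alpha(u))
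      =T(\alpha\odot\beta)(u)\circ T^{m,n}_a$, for $\alpha\colon m\to m'$,
      $\beta\colon n\to n'$, $u\in Tf(a,b)$;
    \item $T^y_b\circ u=T(\id_f)(u)\circ T^x_a$, for $f\colon x\to y$ and
      $u\in Tf(a,b)$;
    \item $T(\assoc_{m,n,p})[1_a]\circ T^{m\odot n,p}_a\circ Tp(T^{m,n}_a)
      =[T^{m,n\odot p}_a\circ T^{n,p}_{Tm(a)}]$;
    \item $T(\lambda_m)[1_a]\circ T^{\id_x,m}_a\circ Tm(T^x_a)=[1_{Tm(a)}]
      =T(\rho_m)[1_a]\circ T^{m,\id_y}_a\circ T^y_{Tm(a)}$.
  \end{enumerate}
  It is \define{unitary} if the bijections $[-]$ are identities. An
  \define{isomorphism} $\gamma\colon T\cong T'$ is a family of isomorphisms of
  categories $\gamma_x\colon Tx\to T'x$ and natural bijections
  $\gamma_f\colon Tf(a,b)\to T'f(\gamma_xa,\gamma_yb)$ that commute strictly
  with $*$, $[-]$, $Tm$, $T\alpha$, $T^{m,n}$, and $T^x$.
\end{definition}

\begin{remark}[Diagrammatic form]
  This is the twisted normal lax functor from $\B$ to $\Prof$ of
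  \cite[Definition 2.1]{lmp2026}, with its pasting diagrams evaluated on
  elements. Indeed, a cell of $\Prof$ out of a composite of two profunctors is a
  family of maps on pairs, dinatural in the middle variable. A cell out of a Hom
  profunctor is determined by its values on identities, and a cell between Hom
  profunctors is thus a natural transformation. The operations $*$ and $[-]$ are
  the tight-to-loose comparisons, with associativity (T1), unitality (T2), and
  naturality (T3), (T4). The loose-to-tight comparisons $T^{m,n}$ and $T^x$ have
  naturality (T5), (T6), associativity (T7), and unitality (T8). In the same
  way, our isomorphisms are the invertible strict natural transformations of
  \cite[Definition 4.1]{lmp2026}.
\end{remark}

\begin{definition}[Module] \label{def:module}
  A \define{premodule} over $\B$ is a functor $\pi\colon\A\to\B_0$ together with
  \begin{itemize}[noitemsep]
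    \item an \define{action}, a functor $\A\times_{\B_0}\B_1\to\A$, written
      $a\cdot m$ on objects and $u\cdot\alpha$ on arrows, with
      $\pi(a\cdot m)=\tgt m$ and $\pi(u\cdot\alpha)=\tgt\alpha$;
    \item vertical isomorphisms
      $\mu_{a,m,n}\colon(a\cdot m)\cdot n\to a\cdot(m\odot n)$ and
      $\kappa_a\colon a\to a\cdot\id_{\pi a}$, natural on
      $\A\times_{\B_0}\B_1\times_{\B_0}\B_1$ and on $\A$, respectively.
  \end{itemize}
  We abbreviate $w\cdot 1_m$ to $w\cdot m$ when $w$ is vertical, and
  $1_a\cdot\theta$ to $a\cdot\theta$ when $\theta$ is globular. A premodule is a
  \define{module} if
  \begin{enumerate}[label=(M\arabic*),itemsep=2pt,leftmargin=4em]
    \item $(a\cdot\assoc_{m,n,p})\circ\mu_{a,m\odot n,p}\circ(\mu_{a,m,n}\cdot p)
      =\mu_{a,m,n\odot p}\circ\mu_{a\cdot m,n,p}$;
    \item $(a\cdot\lambda_m)\circ\mu_{a,\id,m}\circ(\kappa_a\cdot m)
      =1_{a\cdot m}
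      =(a\cdot\rho_m)\circ\mu_{a,m,\id}\circ\kappa_{a\cdot m}$.
  \end{enumerate}
\end{definition}

Modules are the pseudo-algebras for the pull-push monad on $\B$, as spelled out
in \cite[Remark 3.17]{lmp2026}.

\subsection{Fibers and total categories}

\begin{construction}[Fibers] \label{con:fibers}
  Any functor $\pi\colon\A\to\B_0$ determines a tight part. Its value at $x$ is
  the category $\A_x$ of objects over $x$ and vertical arrows. Its value at $f$
  is the profunctor
  \[
    \A_f(a,b)\coloneqq\{u\colon a\to b\mid\pi u=f\}.
  \]
  The profunctor actions and the operation $*$ are composition in $\A$, and
  $[w]\coloneqq w$.
\end{construction}

\begin{proposition}[Loose parts are module structures] \label{prop:dictionary}
  For any functor $\pi\colon\A\to\B_0$, the equations
  \[
    a\cdot m=Tm(a),\qquad u\cdot\alpha=T\alpha(u),\qquad
    \mu_{a,m,n}=T^{m,n}_a,\qquad\kappa_a=T^{\pi a}_a
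  \]
  define a bijection between module structures on $\pi$ and twisted copresheaves
  $T$ having the tight part of Construction~\ref{con:fibers}.
\end{proposition}
\begin{proof}
  For this tight part, we may replace $*$ by $\circ$ and erase the brackets in
  (T3)--(T8).

  An arrow $(a,m)\to(b,n)$ of $\A\times_{\B_0}\B_1$ is a cell
  $\alpha\colon m\to n$ together with some $u\in\A_{\src\alpha}(a,b)$. A loose
  part assigns to it an arrow $T\alpha(u)\colon Tm(a)\to Tn(b)$ over
  $\tgt\alpha$. This assignment preserves composites by (T3) and identities by
  (T4), so it is an action. The action remembers the functors $Tm$, since
  $Tm(w)=w\cdot m$ by (T4). Conversely, any action gives functors
  $Tm=(-)\cdot m$ and maps $T\alpha=(-)\cdot\alpha$ satisfying (T3) and (T4).
  These maps are natural because
  $(w'\circ u\circ w)\cdot\alpha=(w'\cdot n)\circ(u\cdot\alpha)\circ(w\cdot m)$.

  The remaining data on both sides are the same families of vertical
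  isomorphisms. Axioms (T5) and (T6) are the naturality squares of $\mu$ at
  $(u,\alpha,\beta)$ and of $\kappa$ at $u$. They include the naturality of
  $T^{m,n}$ and $T^x$, as the case where $u$ is vertical and $\alpha,\beta$ are
  identities. Finally, since $T\theta(1_a)=a\cdot\theta$ for globular $\theta$,
  axiom (T7) is (M1) and axiom (T8) is (M2).
\end{proof}

We write $\Fib(\A)$ for the twisted copresheaf corresponding to a module $\A$.
It is unitary by construction. B\'enabou's argument now shows that, up to
relabeling, there are no other twisted copresheaves.

\begin{proposition}[Total module] \label{prop:total}
  Every twisted copresheaf $T$ determines a module $\Tot(T)$ and an isomorphism
  $\gamma\colon T\cong\Fib(\Tot(T))$. For every module $\A$, there is an
  isomorphism of categories $\A\cong\Tot(\Fib(\A))$ over $\B_0$ that strictly
  preserves the module structure.
\end{proposition}
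\begin{proof}
  Let $\Tot(T)$ have as objects the pairs $(x,a)$ with $a\in Tx$, and as arrows
  $(x,a)\to(y,b)$ the pairs $(f,u)$ with $f\colon x\to y$ and $u\in Tf(a,b)$.
  Put $(g,v)\circ(f,u)\coloneqq(g\circ f,v*u)$. By (T1) and (T2) this is a
  category, with identities $(1_x,[1_a])$, and it projects to $\B_0$. Define
  \[
    \gamma_x(a)\coloneqq(x,a),\qquad\gamma_x(w)\coloneqq(1_x,[w]),\qquad
    \gamma_f(u)\coloneqq(f,u).
  \]
  These maps are bijections onto the fibers of $\Tot(T)$. They preserve $*$ and
  $[-]$ by definition, and the profunctor actions by (T2). They preserve
  composition in $Tx$ since $[w']*[w]=[w']\circ w=[w'\circ w]$. So $\gamma$ is
  an isomorphism of tight parts. Transport the loose part of $T$ along it. By
  Proposition~\ref{prop:dictionary}, the result is $\Fib(\Tot(T))$ for a unique
  module structure on $\Tot(T)$, and $\gamma$ is then an isomorphism of twisted
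  copresheaves by construction.

  When $T=\Fib(\A)$, the maps $\gamma$ are the restrictions to fibers of the
  isomorphism $\A\to\Tot(T)$ given by $a\mapsto(\pi a,a)$ and
  $u\mapsto(\pi u,u)$. The module structure on $\Tot(T)$ is therefore the one
  transported from $\A$ along this isomorphism.
\end{proof}

\section{Modules and loosely discrete opfibrations}
\label{sec:opfibrations}

Twisted copresheaves play no part in this section. We recall how an opfibration
carries a module, and then recover the opfibration from it.

\subsection{Cleavages}

\begin{definition}[Loosely discrete opfibration]
  A double functor $P\colon\E\to\B$ is a \define{loosely discrete opfibration}
  \cite[Definition 3.1]{lmp2026} if the functor
  \[
    q_P\coloneqq\langle\src,P_1\rangle\colon\E_1\to\E_0\times_{\B_0}\B_1
  \]
  is an equivalence.
\end{definition}

Suppose that $\sigma$ is a section of such a functor $q_P$, meaning a functor
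with $q_P\circ\sigma=1$. Then $\tgt\circ\,\sigma$ is an action on
$P_0\colon\E_0\to\B_0$. Because $q_P$ is fully faithful, there is a unique
natural isomorphism $\epsilon\colon\sigma\circ q_P\Rightarrow 1$ with
$q_P\epsilon=1$, and it satisfies $\epsilon\sigma=1$. So a section is the same
thing as a left-adjoint-right-inverse of $q_P$, with counit $\epsilon$. For a
proarrow $r\colon a\proto b$ of $\E$, put
\[
  \tau_r\coloneqq\tgt\epsilon_r\colon a\cdot Pr\to b.
\]
This is a vertical isomorphism, natural in $r\in\E_1$.

\begin{definition}[Cleavage] \label{def:cleavage}
  A \define{cleavage} for a loosely discrete opfibration $P\colon\E\to\B$ is a
  section $\sigma$ of $q_P$, together with isomorphisms $\mu$ and $\kappa$ that
  make $\E_0$ a module under the action $\tgt\circ\,\sigma$, such that for all
  $r\colon a\proto b$ and $s\colon b\proto c$,
  \begin{enumerate}[label=(C\arabic*),itemsep=2pt,leftmargin=4em]
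    \item $\tau_{r\odot s}\circ(a\cdot P_{r,s})\circ\mu_{a,Pr,Ps}
      =\tau_s\circ(\tau_r\cdot Ps)$;
    \item $\tau_{\id_a}\circ(a\cdot P_a)\circ\kappa_a=1_a$.
  \end{enumerate}
  We then call $P$ \define{cloven} and $\E_0$ its \define{underlying module}.
\end{definition}

This is \cite[Definition 3.11]{lmp2026}, with its two pasting equations written
in components. (The region marked $\assoc$ in the first of those equations is
filled by $P_{r,s}$, as its boundary requires.)

\subsection{The double category of a module}

\begin{construction}[Action double category] \label{con:act}
  Let $\A$ be a premodule. Put $\Act(\A)_0\coloneqq\A$, and let $\Act(\A)_1$
  be the following category.
  \begin{itemize}
    \item An object, or proarrow $r\colon a\proto b$, is a triple $(a,m,\bar r)$
      with $(a,m)$ in $\A\times_{\B_0}\B_1$ and $\bar r\colon a\cdot m\to b$ a
      vertical isomorphism.
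    \item An arrow, or cell $r\to r'$, is a triple $(u,\alpha,v)$ with
      $(u,\alpha)\colon(a,m)\to(a',m')$ in $\A\times_{\B_0}\B_1$ and
      $v\colon b\to b'$ in $\A$, such that
      \begin{equation} \label{eq:cell}
        v\circ\bar r=\bar r'\circ(u\cdot\alpha).
      \end{equation}
      Its source is $u$ and its target is $v$. Cells compose componentwise.
  \end{itemize}
  Let $J_0\coloneqq\pi$ and let $J_1$ take middle components. These functors
  commute with sources and targets, since \eqref{eq:cell} gives
  $\pi v=\tgt\alpha$.

  Given $r\colon a\proto b$ over $m$ and $s\colon b\proto c$ over $n$, define
  $r\odot s$ over $m\odot n$ and $\id_a$ over $\id_{\pi a}$ by
  \begin{equation} \label{eq:composite}
    \overline{r\odot s}\coloneqq\bar s\circ(\bar r\cdot n)\circ\mu_{a,m,n}^{-1},
    \qquad
    \overline{\id_a}\coloneqq\kappa_a^{-1}.
  \end{equation}
  On cells, put $(u,\alpha,v)\odot(v,\beta,w)\coloneqq(u,\alpha\odot\beta,w)$
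  and $\id_u\coloneqq(u,\id_{\pi u},u)$. The second triple is a cell by
  naturality of $\kappa$. The first is a cell by naturality of $\mu$, because
  two uses of \eqref{eq:cell} give
  \[
    w\circ\bar s\circ(\bar r\cdot n)
    =\bar s'\circ((v\circ\bar r)\cdot\beta)
    =\bar s'\circ(\bar r'\cdot n')\circ((u\cdot\alpha)\cdot\beta).
  \]
  Both operations are functorial, since they are so in $\B$.
\end{construction}

For parallel proarrows $r,r'\colon a\proto b$, we say that a globular cell
$\theta\colon Jr\to Jr'$ of $\B$ \define{lifts} to $r\to r'$ if
$(1_a,\theta,1_b)$ is a cell, that is, if
\begin{equation} \label{eq:lift}
  \bar r=\bar r'\circ(a\cdot\theta).
\end{equation}
If an invertible $\theta$ lifts, then so does its inverse.

\begin{lemma}[Coherence as lifting] \label{lem:lifting}
  Let $\A$ be a premodule, and let $r\colon a\proto b$, $s$, and $t$ be
  consecutive proarrows of $\Act(\A)$ over $m$, $n$, and $p$.
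  \begin{enumerate}[(i),noitemsep]
    \item The associator $\assoc_{m,n,p}$ lifts to
      $(r\odot s)\odot t\to r\odot(s\odot t)$ if and only if \textup{(M1)} holds
      at $(a,m,n,p)$.
    \item The unitors $\lambda_m$ and $\rho_m$ lift to $\id_a\odot r\to r$ and
      $r\odot\id_b\to r$ if and only if \textup{(M2)} holds at $(a,m)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $k\coloneqq\bar t\circ(\bar s\cdot p)\circ((\bar r\cdot n)\cdot p)$.
  Expanding \eqref{eq:composite} gives
  \begin{align*}
    \overline{(r\odot s)\odot t}
      &=k\circ\bigl(\mu_{a,m\odot n,p}\circ(\mu_{a,m,n}\cdot p)\bigr)^{-1},
    &\overline{\id_a\odot r}
      &=\bar r\circ\bigl(\mu_{a,\id,m}\circ(\kappa_a\cdot m)\bigr)^{-1},\\
    \overline{r\odot(s\odot t)}
      &=k\circ\bigl(\mu_{a,m,n\odot p}\circ\mu_{a\cdot m,n,p}\bigr)^{-1},
    &\overline{r\odot\id_b}
      &=\bar r\circ\bigl(\mu_{a,m,\id}\circ\kappa_{a\cdot m}\bigr)^{-1},
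  \end{align*}
  where the second row uses the naturality of $\mu$ at $(\bar r,1_n,1_p)$ and of
  $\kappa$ at $\bar r$. Substitute these into \eqref{eq:lift} and cancel the
  isomorphism $k$ or $\bar r$. What remains is (M1) for the associator, and the
  two equations of (M2) for the unitors.
\end{proof}

\begin{proposition}[Opfibration from a module] \label{prop:act}
  If $\A$ is a module, then $\Act(\A)$ is a double category and
  $J\colon\Act(\A)\to\B$ is a strict double functor. Moreover, $J$ is a loosely
  discrete opfibration with a canonical cleavage, whose underlying module is
  exactly $\A$.
\end{proposition}
\begin{proof}
  Take as associators and unitors the lifts provided by
  Lemma~\ref{lem:lifting}. Their naturality and the pentagon and triangle laws
  are equations between triples. These hold trivially in the outer components,
  and in the middle component they are the same laws for $\B$. So $\Act(\A)$ is
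  a double category, and $J$ preserves its structure strictly.

  Since $\bar r$ is invertible, \eqref{eq:cell} has exactly one solution $v$ for
  each $(u,\alpha)$. Hence $q_J$ is fully faithful. It has the section
  \[
    \sigma(a,m)\coloneqq(a,m,1_{a\cdot m}),\qquad
    \sigma(u,\alpha)\coloneqq(u,\alpha,u\cdot\alpha),
  \]
  so it is an equivalence. The action $\tgt\circ\,\sigma$ is the given one, and
  we equip it with the given $\mu$ and $\kappa$. Finally,
  $\epsilon_r=(1_a,1_m,\bar r)$, so $\tau_r=\bar r$. As $J$ is strict, (C1) and
  (C2) are then the definitions \eqref{eq:composite}.
\end{proof}

\begin{proposition}[Recovering an opfibration] \label{prop:comparison}
  Let $P\colon\E\to\B$ be a cloven loosely discrete opfibration. There is a
  double functor $R\colon\E\to\Act(\E_0)$ such that $J\circ R=P$, the functor
  $R_0$ is the identity, and $R_1$ is an equivalence.
\end{proposition}
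\begin{proof}
  For a proarrow $r\colon a\proto b$ and a cell $\phi$ of $\E$, put
  \[
    Rr\coloneqq(a,Pr,\tau_r),\qquad R\phi\coloneqq(\src\phi,P\phi,\tgt\phi).
  \]
  The latter is a cell by naturality of $\tau$, so $R_1$ is a functor preserving
  sources and targets. By \eqref{eq:composite} and \eqref{eq:lift}, axiom (C1)
  says that $P_{r,s}$ lifts to a cell $R_{r,s}\colon Rr\odot Rs\to R(r\odot s)$,
  and (C2) says that $P_a$ lifts to a cell $R_a\colon\id_a\to R(\id_a)$. These
  cells are invertible. The axioms of a double functor hold trivially in the
  outer components, and in the middle component they are the axioms for $P$.
  Thus $R$ is a double functor with $J\circ R=P$. Since $q_J\circ R_1=q_P$, and
  both $q_J$ and $q_P$ are equivalences, so is $R_1$.
\end{proof}

\section{The elements correspondence}
\label{sec:correspondence}

The theorem is now obtained by composing the results of the last two sections.

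\subsection{Assembling the correspondence}

\begin{construction}[Elements and fibers] \label{con:elements}
  For a twisted copresheaf $T$ and a cloven loosely discrete opfibration
  $P\colon\E\to\B$, put
  \[
    \Elt(T)\coloneqq\Act(\Tot(T))
    \qquad\text{and}\qquad
    \Tw(P)\coloneqq\Fib(\E_0),
  \]
  and write $P_T\colon\Elt(T)\to\B$ for the projection $J$.
\end{construction}

These are the constructions of \cite[Construction 3.18 and
Proposition 6.5]{lmp2026}. Indeed, $\Elt(T)$ has objects $(x,a)$ and arrows
$(f,u)$. Via $\gamma_y$, a proarrow $(x,a)\proto(y,b)$ is a proarrow
$m\colon x\proto y$ together with an isomorphism $\bar m\colon Tm(a)\to b$ of
$Ty$. Condition \eqref{eq:cell} then reads
$v\circ\bar m=\bar m'\circ T\alpha(u)$, while \eqref{eq:composite} gives the
composite $\bar n\circ Tn(\bar m)\circ(T^{m,n}_a)^{-1}$ and the identity
$(T^x_a)^{-1}$. Likewise, $\Tw(P)$ sends objects and arrows to their fibers
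under $P_0$, acts on proarrows and cells by $\tgt\circ\,\sigma$, and has
comparisons $\mu$ and $\kappa$.

The four parts of the following theorem are Lemma 3.20 and Propositions 6.5,
6.9, and 6.14 of \cite{lmp2026}.

\begin{theorem}[Elements correspondence] \label{thm:main}
  Let $T$ be a twisted copresheaf on a double category $\B$, and let
  $P\colon\E\to\B$ be a cloven loosely discrete opfibration.
  \begin{enumerate}[(i),noitemsep]
    \item $\Elt(T)$ is a double category, and the strict double functor $P_T$ is
      a canonically cloven loosely discrete opfibration.
    \item $\Tw(P)$ is a unitary twisted copresheaf on $\B$.
    \item There is an isomorphism, that is, an invertible strict natural
      transformation, $T\cong\Tw(P_T)$.
    \item There is a double functor $R\colon\E\to\Elt(\Tw(P))$, commuting
      strictly with the projections to $\B$, such that $R_0$ is an isomorphism
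      and $R_1$ is an equivalence.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Part (i) is Proposition~\ref{prop:act} for the module $\Tot(T)$, and part (ii)
  is Proposition~\ref{prop:dictionary} for the module $\E_0$. The underlying
  module of $P_T$ is exactly $\Tot(T)$, so $\Tw(P_T)=\Fib(\Tot(T))$, and (iii)
  is the first half of Proposition~\ref{prop:total}. The second half gives a
  strict isomorphism of double categories
  \[
    \Act(\E_0)\cong\Act(\Tot(\Fib(\E_0)))=\Elt(\Tw(P))
  \]
  over $\B$. Composing it with the double functor of
  Proposition~\ref{prop:comparison} proves (iv).
\end{proof}

The corollaries drawn in \cite{lmp2026} have been proved along the way. By
Proposition~\ref{prop:total}, every twisted copresheaf is isomorphic to a
unitary one, and twisted copresheaves correspond to pseudo-algebras. By
Propositions~\ref{prop:act} and~\ref{prop:comparison}, pseudo-algebras
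correspond to cloven loosely discrete opfibrations.

\subsection{Two complements}

So far we have used only one direction of Lemma~\ref{lem:lifting}. The other
shows that everything in Definition~\ref{def:cleavage} beyond the section
$\sigma$ is redundant.

\begin{proposition}[Cleavages are sections] \label{prop:automatic}
  If $P\colon\E\to\B$ is a loosely discrete opfibration, then every section
  $\sigma$ of $q_P$ extends uniquely to a cleavage.
\end{proposition}
\begin{proof}
  Solving (C2) for $\kappa_a$ defines a vertical isomorphism, natural in $a$.
  Solving (C1) for $\mu_{a,Pr,Ps}$ defines a vertical isomorphism, natural in
  $(r,s)$. The functor
  \[
    \E_1\times_{\E_0}\E_1\to\E_0\times_{\B_0}\B_1\times_{\B_0}\B_1,
    \qquad(r,s)\mapsto(\src r,Pr,Ps),
  \]
  is surjective on objects and fully faithful, because $q_P$ is: lift the first
  proarrow or cell, and then lift the second starting from the target of the
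  first. Whiskering with this functor is therefore bijective on natural
  transformations. So there is exactly one pair $\mu,\kappa$ that makes $\E_0$ a
  premodule and satisfies (C1) and (C2).

  Neither Construction~\ref{con:act} nor the definition of $R_1$, $R_{r,s}$, and
  $R_a$ in Proposition~\ref{prop:comparison} uses (M1) or (M2). For consecutive
  proarrows $r\colon a\proto b$, $s$, and $t$ of $\E$, we may thus form the
  globular cells
  \begin{gather*}
    (1\odot R_{s,t})^{-1}\circ R_{r,s\odot t}^{-1}\circ R(\assoc_{r,s,t})
      \circ R_{r\odot s,t}\circ(R_{r,s}\odot 1),\\
    R(\lambda_r)\circ R_{\id_a,r}\circ(R_a\odot 1),\qquad
    R(\rho_r)\circ R_{r,\id_b}\circ(1\odot R_b)
  \end{gather*}
  in $\Act(\E_0)_1$. By the coherence axioms for $P$, their middle components
  are $\assoc_{Pr,Ps,Pt}$, $\lambda_{Pr}$, and $\rho_{Pr}$. These cells of $\B$
  therefore lift, and Lemma~\ref{lem:lifting} gives (M1) at $(a,Pr,Ps,Pt)$ and
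  (M2) at $(a,Pr)$. By repeated use of $\sigma$, every $(a,m,n,p)$ and every
  $(a,m)$ has this form.
\end{proof}

As $q_P$ is fully faithful, a section of it is freely determined by its values
on objects. A cleavage is thus no more than a choice, for each pair $(a,m)$, of
a proarrow over $m$ with source $a$.

Lastly, \cite[Remark 6.15]{lmp2026} points out a difficulty in constructing an
inverse to $R$. The following example shows that the difficulty cannot be
overcome.

\begin{example}[No comparison in the other direction]
  Let $\B$ be terminal and let $G$ be a nontrivial group, regarded as a category
  with one object. Let $\E_0=\E_1=G$, with all structure functors and cells
  identities. Then $P\colon\E\to\B$ is a cloven loosely discrete opfibration,
  with $q_P$, $\sigma$, $\mu$, and $\kappa$ all identities. The proarrows of
  $\Act(\E_0)\cong\Elt(\Tw(P))$ are the elements of $G$, and by \eqref{eq:cell}
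  each $v\in G$ is the target of a cell with source $1$. In $\E$, however, every
  cell has equal source and target. So every double functor
  $\Elt(\Tw(P))\to\E$ sends all arrows to the identity, and is not an
  equivalence on categories of objects. Theorem~\ref{thm:main}(iv) therefore
  cannot be improved to give $R$ a pseudo-inverse.
\end{example}

\end{document}
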